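\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}
\title{Global solutions to the stochastic reaction-diffusion equation with superlinear reaction term and multiplicative noise of optimal growth}
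\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stochastic reaction-diffusion equations with an Osgood-type reaction term do not explode when the multiplicative noise grows polynomially, up to an explicit exponent, in any spatial dimension. For Riesz-kernel noise we prove that this exponent is optimal. For space-time white noise we show that a noise term $u^\gamma$ with $\gamma\le 3/2$ prevents the explosion caused by a reaction term $u^\beta$ throughout the sharp range $\beta<4\gamma-3$.
\end{abstract}

\section{Introduction}
We determine how fast the reaction term $f$ and the noise coefficient $\sigma$ can grow without causing explosion in the equation
\begin{equation}\label{eq:SPDE}
\begin{cases}
\frac{\partial u}{\partial t}(t,x)=\A u(t,x)+f(u(t,x))+\sigma(u(t,x))\dot w(t,x), & x\in D,\\
u(t,x)=0, & x\in\partial D,\\
u(0,x)=u_0(x).
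\end{cases}
\end{equation}
Here $D\subset\R^d$ is a bounded domain, $\A$ is an elliptic operator, and $\dot w$ is a Gaussian noise that is white in time. Its spatial roughness is measured by a number $\eta\in[0,1)$, which equals $\frac12$ for space-time white noise and $\frac\alpha2$ for the Riesz covariance $|x-y|^{-\alpha}$. We set
\begin{equation}
\gamma_c:=1+\frac{1-\eta}{d}.
\end{equation}

For additive noise, explosion is governed by the Osgood condition $\int^\infty du/f(u)=\infty$ \cite{bg,fn}. Dalang, Khoshnevisan and Zhang \cite{dkz} proved global existence for white noise when $f=O(u\log u)$ and $\sigma=o(u(\log u)^{1/4})$. Our starting point is the theorem of Salins \cite{s22}, valid for colored noise as well. It gives global solutions when, for an increasing function $h$,
\begin{equation}\label{eq:old}
|f(u)|\le h(|u|),\qquad \int^\infty\frac{du}{h(u)}=\infty,\qquad |\sigma(u)|\le |u|^{1-\gamma}h(|u|)^\gamma\ \ (|u|>1),\qquad \gamma<\frac{1-\eta}2 .
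\end{equation}
For the usual choices of $h$, this allows $\sigma$ to exceed linear growth only by logarithmic factors.

Much faster growth is possible when $f=0$. For white noise and $\sigma(u)=u^\gamma$, Mueller proved global existence if $\gamma<\frac32$ \cite{m91} and explosion with positive probability if $\gamma>\frac32$ \cite{ms,m00}. Salins proved global existence at $\gamma=\frac32$ \cite{s25}. For colored noise, Franzova \cite{fr} and Salins and Zhang \cite{sz25} proved global existence for $\gamma<\gamma_c$ and $\gamma\le\gamma_c$, respectively. The latter authors conjectured that $\gamma_c$ is the true threshold for Riesz noise.

The closest result with both terms present is \cite{s24}, which treats white noise on the circle. It allows an Osgood reaction term together with $|\sigma(u)|\le C(1+|u|^{3/2})$, provided that $\sigma$ also satisfies a lower bound. It also shows that $\sigma=u^\gamma$ prevents the explosion caused by $f=u^\beta$ when $\beta<2\gamma-1$ and $\gamma\le\frac32$. Salins and Zhang \cite{sz26}, following Joseph and Ovhal \cite{jo}, proved explosion when $\beta>4\gamma-3$. They conjectured that there is no explosion in the region between these two results.

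The main result of this article, Theorem \ref{thm:main}, allows an Osgood reaction term together with $\sigma$ of order $|u|^{\gamma}$, $\gamma\le\gamma_c$, in every dimension and with no lower bound on $\sigma$. Three further theorems describe its limits.
\begin{itemize}
\item For Riesz noise, solutions can explode as soon as $\gamma>\gamma_c$ (Theorem \ref{thm:explode}). This proves the conjecture of \cite{sz25}.
\item For white noise, the Osgood condition can be replaced by $f(u)\le\e u^{4\gamma-3}$ when $|\sigma(u)|\ge cu^\gamma$ and $1<\gamma<\frac32$ (Theorem \ref{thm:prevent}). This proves the conjecture of \cite{sz26} off the line $\beta=4\gamma-3$. On that line the answer depends on the constant in front of $u^\beta$.
\item We assume that $h(u)/u$ is nondecreasing. With $h$ merely increasing, as in \eqref{eq:old}, the conclusion fails for white noise and every superlinear $\sigma$ of the allowed growth that vanishes at zero (Theorem \ref{thm:counter}).
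\end{itemize}

The exponents can be guessed from scaling. The noise changes a peak of height $H$ by a fixed fraction on the length scale $\ell$ and time scale $\ell^2$ determined by $H^{\gamma-1}\ell^{1-\eta}=1$. Such a peak has mass $H\ell^d$, which tends to zero as $H\to\infty$ exactly when $\gamma>\gamma_c$. The reaction term is felt during the life of the peak when $H^{\beta-1}\ell^2\ge1$. For $\eta=\frac12$ this means $\beta\ge4\gamma-3$.

The proof of the main result bounds the $L^\infty$ norm by a power of the $L^1$ norm, up to an error that is summable, and uses that the Osgood condition is invariant under powers. It builds on the smoothing argument of \cite{m91}, the doubling and quadratic variation estimates of \cite{s25,sz25}, and the treatment of the Osgood condition in \cite{s24}. The two conjectures require a different tool. For each $\ell$ we integrate a concave function of the average of $u$ at scale $\ell$, with the concavity starting at the corresponding height $H$. Apart from the reaction term, this is a supermartingale. Assigning a scale to each point, as in the Calder\'on--Zygmund decomposition, we then show that the dissipation of these functionals controls $\int u^{4\gamma-3}$ for white noise when $\gamma<\frac32$, and controls the quadratic variation of the mass when $\gamma>\gamma_c$.

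Section \ref{S:assum} states the assumptions and results, and Section \ref{S:examples} compares them with earlier work. Section \ref{S:positive} reduces the problem to nonnegative solutions, and Section \ref{S:proof} proves the main result. The functionals are introduced in Section \ref{S:averages} and applied in Sections \ref{S:prevent} and \ref{S:explode}. The appendix contains the moment estimates and the comparison principle.

\section{Assumptions and the main results}\label{S:assum}
We write $|\cdot|_{L^p}$ and $\langle\cdot,\cdot\rangle$ for the norms and the $L^2$ pairing on $D$, and $C_0(D)$ for the continuous functions on $\bar D$ that vanish on $\partial D$. Positive constants $c,C$ may change from line to line, and $C(\omega)$ denotes an almost surely finite random variable.

\begin{assumption}\label{a:A}
$D$ is a bounded connected Lipschitz domain, and $\A=\sum_{i,j}\partial_j(a_{ij}\partial_i)$, where the matrix $(a_{ij})$ is symmetric, uniformly elliptic and of class $C^2(\bar D)$.
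\end{assumption}

The Dirichlet semigroup $S(t)$ of $\A$ is strongly continuous on $C_0(D)$ and maps $L^1$ into $C_0(D)$. It has a symmetric kernel satisfying
\begin{equation}\label{eq:kernel}
0\le G(t,x,y)\le C_1t^{-d/2},\qquad \int_DG(t,x,y)\,dy\le1 .
\end{equation}

\begin{assumption}\label{a:noise}
The noise is $w=\sum_j\zeta_jB_j$, with $\zeta_j\in L^\infty$ and independent Brownian motions $B_j$. The seminorm $\|\psi\|_Q^2:=\sum_j\langle\psi,\zeta_j\rangle^2$ satisfies $\|\psi\|_Q\le C|\psi|_{L^2}$, and there is $\eta\in[0,1)$ such that
\begin{equation}\label{eq:eta}
\|G(t,x,\cdot)\psi\|_Q^2\le Ct^{-\eta}|\psi|_{L^\infty}^2,\qquad t\in(0,1],\ x\in D .
\end{equation}
\end{assumption}

\emph{White noise} means $d=1$, $\|\psi\|_Q=|\psi|_{L^2}$ and $\eta=\frac12$. The noise has a \emph{nonnegative kernel} if $\|\psi\|_Q^2=\iint\Lambda(x,y)\psi(x)\psi(y)\,dx\,dy$ with $\Lambda\ge0$. \emph{Riesz noise} means $\Lambda(x,y)=|x-y|^{-\alpha}$ with $0<\alpha<\min\{2,d\}$ and $\eta=\frac\alpha2$.

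\begin{assumption}\label{a:coef}
$f$ and $\sigma$ are locally Lipschitz continuous, and $u_0$ is bounded.
\end{assumption}

These assumptions are in force throughout. The usual truncation argument (see \cite{c03,s22}) gives a unique solution of
\[
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\,ds+\int_0^tS(t-s)\sigma(u(s))\,dw(s)
\]
up to the explosion time $\tau=\lim_j\tau_j$, where $\tau_j=\inf\{t:|u(t)|_{L^\infty}\ge j\}$. It is continuous in $C_0(D)$ for $0<t<\tau$. The solution is \emph{global} if $\tau=\infty$ almost surely.

\begin{theorem}\label{thm:main}
Suppose that there is a nondecreasing $g:[0,\infty)\to(0,\infty)$ with
\begin{equation}\label{eq:osgood}
f(u)\sgn(u)\le(1+|u|)g(|u|),\qquad\int_1^\infty\frac{du}{ug(u)}=\infty .
\end{equation}
Then the mild solution is global in each of the following cases.
\begin{enumerate}
\item[(a)] $|\sigma(u)|\le C(1+|u|^\gamma)$ for some $\gamma<\gamma_c$.
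\item[(b)] $|\sigma(u)|\le C(1+|u|^{\gamma_c})$, and $g(u)\le C(1+u)^b$ for some $b\in[0,\frac2d)$. Moreover, either the noise is white, or it has a nonnegative kernel and, for some $R\geq1$, $\sigma$ does not change sign on $(-\infty,-R]$ and does not change sign on $[R,\infty)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:prevent}
Let the noise be white and let $1<\gamma<\frac32$. Suppose that $c|u|^\gamma\le|\sigma(u)|\le C|u|^{3/2}$ for all large $|u|$. There is $\e>0$, depending only on $\gamma,\sigma,\A$ and $D$, such that the mild solution is global whenever
\[
\sup_{u\in\R}\big(f(u)\sgn(u)-\e|u|^{4\gamma-3}\big)<\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:explode}
Let the noise be white or Riesz, and let $\gamma>\gamma_c$. Suppose that $\sigma(0)=0$, that $f,\sigma\ge0$ on $[0,\infty)$, and that $\sigma(u)\ge cu^\gamma$ for large $u$. Let $u_0=a\psi$, where $\psi\in C_0(D)$ is nonnegative and not identically zero. Then, for every $T>0$, $\Pro(\tau\le T)\to1$ as $a\to\infty$.
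\end{theorem}

Call the equation \emph{explosive} if $\Pro(\tau<\infty)>0$ for some bounded initial condition.

\begin{corollary}\label{cor:phase}
Let $D=(0,1)$, $\A=\partial_x^2$, and let the noise be white. Let $f(u)=\kappa|u|^{\beta-1}u$ and $\sigma(u)=|u|^\gamma$, with $\kappa>0$, $\beta>1$ and $\gamma\ge1$.
\begin{enumerate}
\item[(a)] If $\gamma\le\frac32$ and $\beta<4\gamma-3$, the equation is not explosive.
\item[(b)] If $\gamma>\frac32$, or $\beta>4\gamma-3$, or $(\beta,\gamma)=(3,\frac32)$, it is explosive.
\item[(c)] If $\gamma<\frac32$ and $\beta=4\gamma-3$, there is $\kappa_c\in(0,\infty)$ such that it is explosive for $\kappa>\kappa_c$ and not explosive for $\kappa<\kappa_c$.
\end{enumerate}
\end{corollary}

Part (b) is essentially known \cite{m00,sz26}, and we include a short proof in our setting. Theorems \ref{thm:main} and \ref{thm:prevent} and Corollary \ref{cor:phase} also hold for white noise on a circle, which is the setting of \cite{s24,sz26}; see Remark \ref{rem:circle}.

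\begin{theorem}\label{thm:counter}
Let the noise be white. Suppose that $\sigma(0)=0$, $|\sigma(u)|\le C(1+|u|^{3/2})$, and $|\sigma(u)|/u\to\infty$ as $u\to+\infty$. Let $u_0\in C_0(D)$ be nonnegative and not identically zero, and let $T,\e>0$. There is a positive, nondecreasing, locally Lipschitz $f$ with $\lim_{u\to+\infty}f(u)/u=\infty$ such that
\[
\int_1^\infty\frac{du}{f(u)}=\infty\qquad\text{and}\qquad\Pro(\tau\le T)\ge1-\e .
\]
\end{theorem}

\section{Examples and comparison with \cite{s22,s24}}\label{S:examples}
\begin{example}
For white noise, \eqref{eq:eta} follows from \eqref{eq:kernel}. For Riesz noise, take for $\zeta_j$ suitable multiples of the eigenfunctions of the covariance operator. They are bounded because a power of that operator maps $L^2$ into $L^\infty$. Splitting at $|y-y'|=\sqrt t$ gives $\int G(t,x,y')|y-y'|^{-\alpha}dy'\le Ct^{-\alpha/2}$, and \eqref{eq:eta} follows.

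The noise of \cite{s22} has $\zeta_j=\lambda_je_j$, where $\A e_j=-\mu_je_j$ and $\sum\lambda_j^q|e_j|^2_{L^\infty}<\infty$ for some $q\ge2$ (bounded $\lambda_j$ if $q=\infty$). By H\"older's inequality,
\[
\|\psi\|_Q^2\le\Big(\sum_j\lambda_j^q\langle\psi,e_j\rangle^2\Big)^{2/q}|\psi|_{L^2}^{2-4/q}\le C|\psi|_{L^1}^{4/q}|\psi|_{L^2}^{2-4/q}.
\]
Hence \eqref{eq:eta} holds with $\eta=\frac d2(1-\frac2q)$. The constant used in \cite{s22} is $\theta(1-\frac2q)$, where $\sum\mu_j^{-\theta}|e_j|_{L^\infty}^2<\infty$. Weyl's law forces $\theta>\frac d2$, so our $\eta$ is no larger. Thus Theorem \ref{thm:main}(a) applies to every noise allowed in \cite{s22}, including those whose covariance changes sign.
\end{example}

\begin{example}
If $|f(u)|\le h(|u|)$ for an increasing convex $h>0$ with $\int^\infty du/h(u)=\infty$, then \eqref{eq:osgood} holds with $g(u)=h(0)+(h(u)-h(0))/u$. For instance, $f$ may grow like $u\log u\,\log\log u$, or like any longer product of iterated logarithms. For such $f$, condition \eqref{eq:old} requires $\sigma=o(u(\log u)^{(1-\eta)/2})$. Theorem \ref{thm:main} allows $\sigma(u)=|u|^\gamma$ for all $\gamma\in[1,\gamma_c)$. For white or Riesz noise, solutions with this $\sigma$ and such an $f\ge0$ are global for all initial data if and only if $\gamma\le\gamma_c$.
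\end{example}

If $h(u)/u$ is eventually nondecreasing and $h(u)=O(u^{1+2/d})$, then \eqref{eq:old} implies the hypotheses of Theorem \ref{thm:main}(a). Our theorem does not cover the irregular functions $h$ that \cite{s22} also permits. Theorem \ref{thm:counter} shows that for those $h$ a superlinear bound on $\sigma$ has to depend on $h$, as it does in \eqref{eq:old}. A deterministic phenomenon of the same kind, for unbounded initial data, appears in \cite{lrs}. On the circle, Theorem \ref{thm:main}(b) contains the Osgood case of \cite{s24} and removes its lower bound on $\sigma$.

Some questions remain. We do not know whether the additional hypotheses in Theorem \ref{thm:main}(b) can be dropped. We do not determine $\kappa_c$ or the behavior at $\kappa=\kappa_c$, and Theorem \ref{thm:prevent} is proved only for white noise.

\section{Nonnegative solutions and their mass}\label{S:positive}
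By a \emph{nonnegative solution} we mean a continuous adapted process $v\ge0$ in $C_0(D)$, defined up to its explosion time $\tau$, that is a mild solution of
\[
dv=(\A v+F)\,dt+\Sigma\,dw .
\]
Here $F\ge0$ and $\Sigma$ are predictable fields bounded by a locally bounded function of $v$, and $|v(0)|_{L^\infty}$ is bounded by a deterministic constant.

Fix $R\ge1$ and an even Lipschitz function $\chi:\R\to[0,1]$ that vanishes on $[-R,R]$ and equals one outside $[-R-1,R+1]$. Put $f_\pm(u)=\pm f(\pm u)$ and $\sigma_\pm(u)=\pm\chi(u)\sigma(\pm u)$. For a predictable field $z$ with $|z|\le1$, consider
\begin{equation}\label{eq:v}
dv=\big(\A v+\max\{f_\pm(v+z),0\}\big)\,dt+\sigma_\pm(v+z)\,dw,\qquad v(0)\ge0 .
\end{equation}
Since $\sigma_\pm(z)=0$, the comparison principle (Lemma \ref{lem:comparison}) shows that $v$ is a nonnegative solution.

\begin{lemma}\label{lem:reduction}
If \eqref{eq:v} is global for both signs, all $z$ and all bounded random $v(0)\in C_0(D)$, then $u$ is global.
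\end{lemma}
\begin{proof}
The process $Z(t)=\int_0^tS(t-r)((1-\chi)\sigma)(u(r))\one_{\{r<\tau\}}dw(r)$ has a bounded integrand, so it is continuous in $C_0(D)$ for all $t\geq 0$. Let $z_s(t)=Z(t)-S(t-s)Z(s)$. On $\{\tau<\infty\}$ there are a rational $s\in(0,\tau)$ and an integer $j$ such that $|u(s)|_{L^\infty}\le j$ and $|z_s|\le1$ on $[s,\tau]\times D$.

Fix $s$ and $j$, and let $z$ be $z_s$ truncated to $[-1,1]$. Let $v^\pm$ solve \eqref{eq:v} from time $s$, with $\pm z$ in place of $z$ and with initial value $\max\{\pm u(s),0\}\one_{\{s<\tau,\,|u(s)|_{L^\infty}\le j\}}$. Until $|z_s|_{L^\infty}$ exceeds one, $y=u-z_s$ solves
\[
dy=(\A y+f(y+z))\,dt+\sigma_+(y+z)\,dw .
\]
By Lemma \ref{lem:comparison}, $-v^-\le y\le v^+$ on $[s,\tau)$ on the event above. Then $u$ is bounded on $[s,\tau)$, so that event has probability zero.
\end{proof}

The next lemma says that the boundary only removes mass. The case $\psi=1$ is used in \cite{sz25}.

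\begin{lemma}\label{lem:flux}
Let $v$ be a nonnegative solution and let $0\le\psi\in C^2(\bar D)$. There is a continuous nondecreasing process $\Gamma^\psi$ such that, on $[0,\tau)$,
\[
d\langle v,\psi\rangle=\big(\langle v,\A\psi\rangle+\langle F,\psi\rangle\big)dt+\langle\Sigma\psi,dw\rangle-d\Gamma^\psi .
\]
\end{lemma}
\begin{proof}
Let $\A_D$ be the Dirichlet realization of $\A$ in $L^2$, and set $\psi_\lambda=(\lambda-\A_D)^{-1}(\lambda\psi-\A\psi)$. Then $\psi_\lambda\to\psi$ in $L^2$ as $\lambda\to\infty$, and $\A_D\psi_\lambda=\A\psi-\lambda(\psi-\psi_\lambda)$. The function $\psi-\psi_\lambda$ is annihilated by $\lambda-\A$ and is nonnegative on $\partial D$, so it is nonnegative in $D$.

Test the equation against $\psi_\lambda$. This gives the stated formula with $\psi_\lambda$ in place of $\psi$, except that $\A\psi$ is unchanged and $\Gamma^\psi$ is replaced by the nondecreasing process $\lambda\int_0^t\langle v,\psi-\psi_\lambda\rangle ds$. All the other terms converge locally uniformly in probability, so this one does too.
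\end{proof}

For a nonnegative solution define $X_t=|v(t)|_{L^\infty}$, $M_t=|v(t)|_{L^1}$ and
\[
N_t=\int_0^t\langle\Sigma,dw\rangle,\qquad Y_t=1+|D|+M_0+\int_0^t\langle F,1\rangle ds+N_t,\qquad Y_t^*=\sup_{s\le t}Y_s .
\]
Then $d\langle N\rangle_t=\|\Sigma\|_Q^2dt$, and Lemma \ref{lem:flux} gives $Y_t\ge1+|D|+M_t$.

\section{Proof of the main result}\label{S:proof}
We use two estimates on the stochastic convolution, both proved in the appendix. The first is of the type used in \cite{c03,s22}, and the second is a version of the bounds in \cite{s25,sz25}.

\begin{lemma}\label{lem:moment}
For every sufficiently large $p$ there is $C$ such that, for $T\le1$ and predictable $\Phi$ with $|\Phi|\le L$, the process $Z(t)=\int_0^tS(t-s)\Phi(s)dw(s)$ satisfies
\begin{equation}\label{eq:mom1}
\E\sup_{t\le T}|Z(t)|_{L^\infty}^p\le C\big(LT^{\frac{1-\eta}2}\big)^pT^{-d/2}.
\end{equation}
If the noise is white, or if it has a nonnegative kernel and $\Phi$ has one sign, then also
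\begin{equation}\label{eq:mom2}
\E\sup_{t\le T}|Z(t)|_{L^\infty}^p\le C\big(LT^{\frac{1-\eta}2}\big)^{p-2}T^{-d}\,\E\int_0^T\|\Phi(s)\|_Q^2ds .
\end{equation}
\end{lemma}

By Lemma \ref{lem:reduction}, it suffices to treat the solutions of \eqref{eq:v}. Replace $g(r)$ by $C+2g(r+1)$, which preserves all the hypotheses on $g$. Then
\[
0\le F\le(1+v)g(v),\qquad|\Sigma|\le C(1+v)^\gamma ,
\]
with $\gamma=\gamma_c$ in case (b). In case (b) with a nonnegative kernel, we take $R$ from the hypothesis, so that $\Sigma$ has one sign.

Let $J_t=\int_0^tg(X_s)ds$. Since $\langle F,1\rangle\le g(X_t)Y_t$, the process $Ye^{-J}$ is a positive local supermartingale. Therefore
\begin{equation}\label{eq:YJ}
Y_t^*\le C(\omega)e^{J_t},\qquad t<\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We may assume $\gamma>1$. Choose $\nu$ with $\frac{2(\gamma-1)}{1-\eta}<\nu<\frac2d$, and then $\epsilon>0$ with
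\[
\frac{\nu d}2\le1-\epsilon,\qquad\gamma-\frac{\nu(1-\eta)}2<1-\epsilon .
\]
Fix $T$. For a large power of two $H$, let $\delta=H^{-\nu}$ and let $\rho_H$ be the first time that $X\ge H$. For $s\in\delta\mathbb Z\cap[0,T]$, put
\[
Z_s(t)=\int_s^tS(t-r)e^{-J_r}\Sigma(r)\one_{\{r<\rho_H\}}dw(r).
\]
By \eqref{eq:mom1} with $p$ large and a union bound,
\[
\Pro\Big(\max_s\sup_{s\le t\le s+2\delta}|Z_s(t)|_{L^\infty}>H^{1-\epsilon}\Big)\le C\delta^{-1-\frac d2}\big(H^{\gamma-1+\epsilon}\delta^{\frac{1-\eta}2}\big)^p\le\frac CH .
\]
By the Borel--Cantelli lemma, these events occur for only finitely many $H$.

The process $\tilde v=e^{-J}v$ has drift $\A\tilde v+e^{-J}(F-g(X)v)\le\A\tilde v+e^{-J}J'$, and $\int e^{-J}J'\,dt\le1$. Hence
\[
\tilde v(t)\le S(t-s)\tilde v(s)+1+Z_s(t),\qquad s\le t\le\rho_H .
\]
Suppose that $\rho_H\le T$. Take $t=\rho_H$ and a grid point $s\in[t-2\delta,t-\delta]$, or $s=0$ if $t<\delta$. By \eqref{eq:YJ}, $|\tilde v(s)|_{L^1}\le C(\omega)$. By \eqref{eq:kernel}, for all large $H$,
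\[
He^{-J_{\rho_H}}\le C(\omega)\delta^{-d/2}+1+H^{1-\epsilon}\le C(\omega)H^{1-\epsilon}.
\]
It follows that $X_t\le C(\omega)e^{J_t/\epsilon}$ for all $t<\tau\wedge T$, and so $J'\le g(C(\omega)e^{J/\epsilon})$. By \eqref{eq:osgood},
\[
\int^\infty\frac{dx}{g(Ce^{x/\epsilon})}=\epsilon\int^\infty\frac{du}{ug(u)}=\infty .
\]
Thus $J$, and then $X$, is bounded on $[0,\tau\wedge T)$. Since $T$ is arbitrary, $\tau=\infty$.
\end{proof}

At the critical exponent we do not bound $X$ by a power of $Y^*$. Instead we show that it exceeds such a power for very little time. The next lemma does not use the Osgood condition.

\begin{lemma}\label{lem:critical}
Let $v$ be a nonnegative solution with $F\le C(1+v)^{1+b}$, where $0\le b<\frac2d$, and $|\Sigma|\le C(1+v)^{\gamma_c}$. Assume that the noise is white, or that it has a nonnegative kernel and $\Sigma$ has one sign. Let $\theta_m=\tau\wedge\inf\{t<\tau:Y_t\ge m\}$. There is $q\geq1$ such that, for all large $m$, $X$ is almost surely bounded on $[0,\theta_m)$, and
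\[
W_m:=\int_0^{\theta_m}(1+X_s)^b\one_{\{X_s>2m^q\}}ds\qquad\text{satisfies}\qquad\E W_m\le\frac Cm .
\]
\end{lemma}
\begin{proof}
Since $Y$ is positive and has nonnegative drift, It\^o's formula for $Y^2$ gives $\E\langle N\rangle_{\theta_m}\le m^2$.

Fix $p$ as in Lemma \ref{lem:moment}, and let $t(H)=(4C_1m/H)^{2/d}$. By \eqref{eq:kernel}, $S(t(H))$ maps a function of mass at most $m$ to a function bounded by $H/4$. Since $b<\frac2d$, we can choose $q$ so that
\begin{equation}\label{eq:small}
t(H)(1+2H)^b\le Cm^{-p-1}\qquad\text{for all }H\ge m^q .
\end{equation}
For large $m$ and $H\ge m^q$ we then have $t(H)\le1$. Moreover, while $X\le2H$, the term $F$ contributes at most $H/8$ to $v$ in time $t(H)$.

Set $\rho_0=0$ and $H_0=m^q\ge X_0$. As long as $\rho_i<\theta_m$, define
\[
\rho_{i+1}=\theta_m\wedge(\rho_i+t(H_i))\wedge\inf\{t\ge\rho_i:X_t\ge2H_i\}.
\]
Call step $i$ \emph{bad} if $\big|\int_{\rho_i}^tS(t-s)\Sigma(s)dw(s)\big|_{L^\infty}>H_i/8$ for some $t\in[\rho_i,\rho_{i+1}]$, and \emph{good} otherwise. Put $H_{i+1}=2H_i$ after a bad step and $H_{i+1}=\max\{H_i/2,H_0\}$ after a good one.

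We claim that $X_{\rho_i}\le H_i$ whenever $\rho_i<\theta_m$. A bad step clearly preserves this. During a good step, $X\le H_i+H_i/8+H_i/8<2H_i$. So either the step ends at $\theta_m$, or it lasts for time $t(H_i)$ and ends with $X\le H_i/4+H_i/8+H_i/8=H_i/2$. This proves the claim.

Apply \eqref{eq:mom2} conditionally on $\mathcal F_{\rho_i}$, with $L=CH_i^{\gamma_c}$ and $T=t(H_i)$. Here $LT^{(1-\eta)/2}=CH_im^{(1-\eta)/d}$ and $T^{-d}=CH_i^2m^{-2}$. The powers of $H_i$ cancel in Chebyshev's inequality, which gives
\[
\Pro(\text{step $i$ is bad}\mid\mathcal F_{\rho_i})\le Cm^{p-2}\,\E\big[\langle N\rangle_{\rho_{i+1}}-\langle N\rangle_{\rho_i}\mid\mathcal F_{\rho_i}\big].
\]
The number $\mathsf n$ of bad steps therefore satisfies $\E\mathsf n\le Cm^p$. In particular, all $H_i$ are at most $2^{\mathsf n}H_0<\infty$. The lengths of the good steps not ending at $\theta_m$ are then bounded below, so the steps exhaust $[0,\theta_m)$ and $X$ is bounded there.

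Finally, $X>2m^q$ is possible only during steps with $H_i>H_0$. There are at most $2\mathsf n$ of these, because each good one halves $H_i$. By \eqref{eq:small}, $W_m\le C\mathsf n\,m^{-p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $m$ range over the large powers of two. Then $\sum_mW_m<\infty$ almost surely. For $s<\tau$, let $m$ be the least of these numbers that exceeds $Y_s^*$, so that $s<\theta_m$ and $m\le CY_s^*$. Either $X_s\le2m^q\le C(Y_s^*)^q$, or $g(X_s)$ is at most a constant times the integrand of $W_m$. With \eqref{eq:YJ} this yields
\[
\log Y_t^*\le\xi_t:=C(\omega)+\int_0^tg\big(C(Y_s^*)^q\big)ds,\qquad t<\tau .
\]
Thus $\xi'\le g(Ce^{q\xi})$, and as before $\xi$ is bounded on $[0,\tau\wedge T)$ for every $T$. On $\{\tau<\infty\}$ we would therefore have $\theta_m=\tau$ for large $m$. By Lemma \ref{lem:critical}, $X$ would be bounded on $[0,\tau)$, which is impossible.
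\end{proof}

\section{Concave functionals of local averages}\label{S:averages}
In this section the noise is white or Riesz, and we put $\alpha=1$ for white noise. We consider a nonnegative solution such that, for some $\gamma>1$ and $R$,
\begin{equation}\label{eq:lower}
|\Sigma|\ge cv^\gamma\ \text{ wherever }v\ge R,\qquad\text{and }\Sigma\ge0\text{ in the Riesz case.}
\end{equation}
Extend $v$, $F$ and $\Sigma$ by zero outside $D$. We use two properties of these noises. First, $\|\psi\Sigma\|_Q$ is monotone in $\psi\ge0$. Second, if $B$ ranges over the cubes of a grid of side $\ell$, then
\begin{equation}\label{eq:cubes}
\|\psi\Sigma\|_Q^2\ge c\,\ell^{-\alpha}\sum_B\Big(\int_B\psi|\Sigma|\Big)^2,\qquad\psi\ge0 .
\end{equation}
For white noise this is the Cauchy--Schwarz inequality. For Riesz noise it follows by keeping only pairs of points in the same cube.

Fix $n$ with $n>2d$ and $n(2\gamma-2)>d(2\gamma-1)$. Let $K(x)=c_n(1+|x|^2)^{-n/2}$ have integral one. With a constant $H_*\ge2R$ to be chosen, define for $k\ge0$
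\[
\ell_k=2^{-k},\qquad H_k=H_*\ell_k^{-\frac{2-\alpha}{2\gamma-2}},\qquad m_k=H_k\ell_k^d,\qquad K_k=\ell_k^{-d}K(\cdot/\ell_k),\qquad r_k=\frac{K_k*v}{H_k}.
\]
These are the width, height and mass of the peaks described in the introduction, and the normalized local average of $v$. The kernel satisfies
\begin{equation}\label{eq:K}
|\nabla K_k|\le n\ell_k^{-1}K_k,\qquad K_k\le2^nK_{k+1},\qquad K_k(x)\le C(1+|x-y|/\ell_k)^nK_k(y).
\end{equation}
Let $\varphi(0)=0$ and $\varphi'(r)=(1+(r-1)_+^2)^{-1/4}$. Then $\varphi$ is $C^2$, increasing and concave, with $\varphi(r)\le r$ and $\varphi'(r)\le C\min\{1,r^{-1/2}\}$. Also $\varphi''=0$ on $[0,1]$ and $\varphi''<0$ on $(1,\infty)$. Define
\begin{align*}
V_k&=H_k\int_{\R^d}\varphi(r_k(x))\,dx, &\Psi_k&=K_k*\varphi'(r_k),\\
\Q_k(x)&=\|K_k(x-\cdot)\Sigma\|_Q^2, &\G_k&=\frac1{4H_k}\int_{\R^d}|\varphi''(r_k(x))|\,\Q_k(x)\,dx .
\end{align*}
Note that $0\le V_k\le M$ and $0\le\Psi_k\le1$. Call a stopping time $\rho$ \emph{admissible} if $\rho$ and $\sup_{t\le\rho}X_t$ are bounded by constants.

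\begin{lemma}\label{lem:lyap}
If $H_*$ is large enough, then for all $k$ and all admissible $\rho$,
\[
\E V_k(\rho)+\E\int_0^\rho\G_k\,dt\le\E V_k(0)+\E\int_0^\rho\langle F,\Psi_k\rangle dt .
\]
\end{lemma}
\begin{proof}
We first show that, with $c$ independent of $k$ and $H_*$,
\begin{equation}\label{eq:Qlower}
\Q_k(x)\ge c\,\ell_k^{-\alpha}(H_kr_k(x))^{2\gamma}\qquad\text{whenever }r_k(x)\ge1 .
\end{equation}
For a grid cube $B$ of side $\ell_k$, let $p_B=\int_BK_k(x-y)dy$, and let $v_B$ be the average of $(v-R)_+$ over $B$. By \eqref{eq:K}, $K_k(x-\cdot)$ is comparable to $p_B\ell_k^{-d}$ on $B$. So \eqref{eq:lower}, \eqref{eq:cubes} and Jensen's inequality give $\Q_k(x)\ge c\ell_k^{-\alpha}\sum p_B^2v_B^{2\gamma}$. By H\"older's inequality,
\[
c\big(K_k*v(x)-R\big)\le\sum_Bp_Bv_B\le\Big(\sum_Bp_B^2v_B^{2\gamma}\Big)^{\frac1{2\gamma}}\Big(\sum_Bp_B^{\frac{2\gamma-2}{2\gamma-1}}\Big)^{1-\frac1{2\gamma}}.
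\]
The last sum is bounded uniformly in $x$ and $k$ by the choice of $n$. Since $K_k*v(x)\ge H_k\ge2R$, this proves \eqref{eq:Qlower}.

Now apply Lemma \ref{lem:flux} with $\psi=K_k(x-\cdot)$, and then It\^o's formula to $H_k\varphi(r_k(x))$. The boundary term is nonpositive because $\varphi'\ge0$. Taking expectations and integrating in $x$ gives
\[
\E V_k(\rho)\le\E V_k(0)+\E\int_0^\rho\big(\langle v,\A\Psi_k\rangle+\langle F,\Psi_k\rangle-2\G_k\big)dt .
\]
We have $\partial_i\Psi_k=K_k*(\varphi''(r_k)\partial_ir_k)$ and $\partial_j\partial_i\Psi_k=\partial_jK_k*(\varphi''(r_k)\partial_ir_k)$. By \eqref{eq:K}, $|\A\Psi_k|\le C\ell_k^{-2}K_k*(|\varphi''(r_k)|r_k)$ on $D$. Therefore
\[
\langle v,\A\Psi_k\rangle\le C\ell_k^{-2}H_k\int|\varphi''(r_k)|\,r_k^2\,dx .
\]
On the other hand, $r_k>1$ wherever $\varphi''(r_k)\ne0$, and $\ell_k^{-\alpha}H_k^{2\gamma-1}=H_*^{2\gamma-2}\ell_k^{-2}H_k$. So \eqref{eq:Qlower} gives
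\[
\G_k\ge cH_*^{2\gamma-2}\ell_k^{-2}H_k\int|\varphi''(r_k)|\,r_k^2\,dx .
\]
For large $H_*$, this implies $\langle v,\A\Psi_k\rangle\le\G_k$.
\end{proof}

From now on $H_*$ is fixed. We assign a scale to each point of $D$. Let $L_0=2e^{nd}$. Since $D$ is bounded, there is $M_*$ such that $r_0\ge L_0$ on $D$ whenever $M\ge M_*$. Also $r_k\le X/H_k\to0$ as $k\to\infty$. Hence, when $M\ge M_*$, the sets
\[
E_k=\{y\in D:\ k\text{ is the largest index with }r_k(y)\ge L_0\}
\]
form a finite partition of $D$. Let $\B_k$ be the set of grid cubes of side $\ell_k$ that meet $E_k$.

\begin{lemma}\label{lem:scale}
Whenever $M\ge M_*$,
\[
\G_k\ge\frac c{m_k}\sum_{B\in\B_k}\|\Sigma\one_B\|_Q^2,\qquad\G_k\ge c\,\ell_k^{-\alpha}H_k^{2\gamma-1}|E_k|,\qquad\#\B_k\le\frac M{m_k}.
\]
\end{lemma}
\begin{proof}
On $E_k$ we have $L_0\le r_k\le Cr_{k+1}\le CL_0$, by \eqref{eq:K}. Since $|\nabla\log r_k|\le n/\ell_k$, it follows that $2\le r_k\le C$ on each $B\in\B_k$. In particular $|\varphi''(r_k)|\ge c$ on $B$.

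For $x\in B$ we have $K_k(x-\cdot)\ge c\ell_k^{-d}\one_B$, and so $\Q_k(x)\ge c\ell_k^{-2d}\|\Sigma\one_B\|_Q^2$. Integrating over $B$ and summing gives the first bound. The second follows from \eqref{eq:Qlower}. The third holds because $2m_k\,\#\B_k\le\int K_k*v=M$.
\end{proof}

\section{Noise prevents explosion}\label{S:prevent}
\begin{proof}[Proof of Theorem \ref{thm:prevent}]
Put $\beta=4\gamma-3$, so that $1<\beta<2\gamma<3$. By Lemma \ref{lem:reduction}, it suffices to consider a nonnegative solution satisfying \eqref{eq:lower} and
\[
F\le C+8\e v^\beta,\qquad|\Sigma|\le C(1+v)^{3/2}.
\]
The constants in \eqref{eq:lower} depend only on $\sigma$ and $\gamma$.

Since $\gamma<\frac32$, we have $m_k=H_*\lambda^{-k}$ for some $\lambda\in(0,1)$. Moreover $r_k(y)=m_k^{-1}\int K((y-x)/\ell_k)v(x)dx$, and $K$ is radially decreasing. Hence
\begin{equation}\label{eq:mono}
r_{k+1}\le\lambda r_k .
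\end{equation}
Fix $\vartheta\in(\sqrt\lambda,1)$ and define
\[
V=\sqrt{1+M}+\sum_k\vartheta^kV_k,\qquad\Psi=\frac1{2\sqrt{1+M}}+\sum_k\vartheta^k\Psi_k,\qquad\D=\frac{|\Sigma|_{L^2}^2}{8(1+M)^{3/2}}+\sum_k\vartheta^k\G_k .
\]
Lemma \ref{lem:lyap} and It\^o's formula for $\sqrt{1+M}$ show that, for admissible $\rho$,
\begin{equation}\label{eq:V}
\E V(\rho)+\E\int_0^\rho\D\,dt\le\E V(0)+\E\int_0^\rho\langle F,\Psi\rangle dt .
\end{equation}
We claim that there is $C_2$, independent of $f$, such that
\begin{equation}\label{eq:key}
\langle v^\beta,\Psi\rangle\le C_2(1+\D).
\end{equation}
If $M<M_*$, this holds because $\Psi\le C$ and $v^\beta\le C(1+\Sigma^2)$.

Suppose that $M\ge M_*$ and $y\in E_k$. By \eqref{eq:K}, $r_j(x)\ge c\,r_j(y)(1+|x-y|/\ell_j)^{-n}$. Since $\varphi'(r)\le Cr^{-1/2}$ and $n>2$, this gives $\Psi_j(y)\le Cr_j(y)^{-1/2}$. By \eqref{eq:mono}, $\Psi_j(y)\le C\lambda^{(k-j)/2}$ for $j\le k$. Lemma \ref{lem:scale} also gives $M\ge m_k$. Therefore
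\begin{equation}\label{eq:Psi}
\Psi(y)\le C\lambda^{k/2}+C\sum_{j\le k}\vartheta^j\lambda^{(k-j)/2}+\sum_{j>k}\vartheta^j\le C\vartheta^k .
\end{equation}
Next, $\ell_k^{-1}$ is a constant multiple of $H_k^{2\gamma-2}$, so the first two bounds of Lemma \ref{lem:scale} yield
\[
\G_k\ge c\int_{E_k}\big(H_k^{2\gamma-3}\Sigma^2+H_k^\beta\big)dy .
\]
Where $v\le H_k$, the integrand is at least $v^\beta$. Where $v>H_k$, it is at least
\[
cH_k^{2\gamma-3}v^{2\gamma}=cv^\beta(v/H_k)^{3-2\gamma}\ge cv^\beta .
\]
Thus $\G_k\ge c\int_{E_k}v^\beta$. Together with \eqref{eq:Psi}, this proves \eqref{eq:key}.

Take $\e=1/(16C_2)$. Then $\langle F,\Psi\rangle\le C+\D/2$. By \eqref{eq:V}, both $\E V(\rho)$ and $\E\int_0^\rho\langle F,\Psi\rangle dt$ are bounded uniformly over admissible $\rho\le T$. Stopping when $M$ reaches a given level, we see from the first bound that $M$ is almost surely bounded on $[0,\tau\wedge T)$. Since $\Psi\ge\frac12(1+M)^{-1/2}$, the second bound then gives $\int_0^{\tau\wedge T}\langle F,1\rangle dt<\infty$ almost surely.

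Until $\int_0^t\langle F,1\rangle ds$ reaches a level $j$, $Y$ is dominated by the nonnegative local martingale $Y_0+j+N$. So $Y$ is almost surely bounded on $[0,\tau\wedge T)$. Lemma \ref{lem:critical} with $b=\beta-1<2$ now shows that $X$ is bounded there as well.
\end{proof}

\begin{remark}\label{rem:circle}
For white noise on a circle, \eqref{eq:kernel} holds for $t\le1$, which is all that we used, and $\Gamma^\psi=0$. In Section \ref{S:averages}, normalize the length of the circle to one and extend the fields periodically. Integrate over one period in $V_k$ and $\G_k$, and count the cubes of $\B_k$ in one period. The quantity $\Q_k(x)$ is now defined with the periodized kernel, so it is at least $\int_\R K_k(x-y)^2\Sigma(y)^2dy$. We used only lower bounds on $\Q_k$, so the proofs of Theorems \ref{thm:main} and \ref{thm:prevent} are otherwise unchanged. The explosion statements of Corollary \ref{cor:phase} pass from an interval to the circle by Lemma \ref{lem:comparison}.
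\end{remark}

\section{Explosion}\label{S:explode}
The idea behind Theorem \ref{thm:explode} is as follows. When $\gamma>\gamma_c$, the $m_k$ are summable, and Lemma \ref{lem:lyap} forces the mass to have small quadratic variation. A solution that survives must accumulate a large quadratic variation.

\begin{proof}[Proof of Theorem \ref{thm:explode}]
By Lemma \ref{lem:comparison}, $u\ge0$ and we may assume that $f=0$. So Section \ref{S:averages} applies to $v=u$ and $\Sigma=\sigma(u)$, and $\E\int_0^\rho\G_k\,dt\le M_0\le Ca$ for every $k$ and every admissible $\rho$.

We claim that, when $M\ge M_*$,
\begin{equation}\label{eq:schur}
\|\Sigma\one_{E_k}\|_Q^2\le C(\#\B_k)^{1-\alpha/d}\sum_{B\in\B_k}\|\Sigma\one_B\|_Q^2\le CM^{1-\alpha/d}m_k^{\alpha/d}\G_k .
\end{equation}
The second inequality is Lemma \ref{lem:scale}. The first is clear for white noise. For Riesz noise, index the cubes by $i\in\mathbb Z^d$. Then
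\[
\int_{B_i}\int_{B_{i'}}\frac{\Sigma(x)\Sigma(y)}{|x-y|^\alpha}\,dx\,dy\le C(1+|i-i'|)^{-\alpha}\|\Sigma\one_{B_i}\|_Q\|\Sigma\one_{B_{i'}}\|_Q ,
\]
by the Cauchy--Schwarz inequality if the cubes touch, and by \eqref{eq:cubes} if they do not. The sum of $(1+|i-i'|)^{-\alpha}$ over any $P$ values of $i'$ is at most $CP^{1-\alpha/d}$. Schur's test gives \eqref{eq:schur}.

Let $e_1>0$ be the principal eigenfunction, with $\A e_1=-\mu_1e_1$. The process $I_t=e^{\mu_1t}\langle u(t),e_1\rangle$ is a local martingale with $I_0=ca$, and $d\langle I\rangle_t\le C\|\Sigma\|_Q^2dt$ on $[0,T]$. Put $\delta=\frac\alpha{2d}$ and
\[
\rho=T\wedge\tau_j\wedge\inf\{t:I_t\le I_0/2\text{ or }M_t\ge a^{1+\delta}\}.
\]
For large $a$ we have $M_*\le ca\le M\le a^{1+\delta}$ on $[0,\rho]$. Since $\gamma>\gamma_c$, the $m_k$ decay geometrically. By \eqref{eq:schur} and Minkowski's inequality,
\begin{equation}\label{eq:QV}
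\E\int_0^\rho\|\Sigma\|_Q^2dt\le\Big(\sum_k\big(Ca^{(1+\delta)(1-2\delta)}m_k^{2\delta}\,a\big)^{1/2}\Big)^2\le Ca^{2-\delta},
\end{equation}
with $C$ independent of $j$ and $a$.

If $\tau_j>T$, then one of three events occurs.
\begin{itemize}
\item $M_\rho\ge a^{1+\delta}$. This has probability at most $Ca^{-\delta}$, because $0\le M\le M_0+N$.
\item $I_\rho\le I_0/2$. This has probability at most $4\E\langle I\rangle_\rho/I_0^2\le Ca^{-\delta}$, by \eqref{eq:QV}.
\item $\rho=T$. On $[0,\rho]$, \eqref{eq:cubes} and Jensen's inequality give $\|\Sigma\|_Q^2\ge c(\int\Sigma)^2\ge ca^{2\gamma}$. By \eqref{eq:QV}, this event has probability at most $Ca^{2-\delta-2\gamma}$.
\end{itemize}
Letting $j\to\infty$ gives $\Pro(\tau>T)\le Ca^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
Part (a) follows from Theorem \ref{thm:prevent}, applied with a slightly smaller $\gamma$ if $\gamma=\frac32$. The same theorem gives non-explosion for small $\kappa$ in (c). By Lemma \ref{lem:comparison}, $u$ and $-u$ are dominated by nonnegative solutions of the equation, driven by $w$ and $-w$ respectively, and nonnegative solutions increase with $\kappa$. So explosiveness is monotone in $\kappa$. The case $\gamma>\frac32$ is Theorem \ref{thm:explode}. Two cases remain.

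\emph{The case $\beta>4\gamma-3$, or $\beta=4\gamma-3$ with $\kappa$ large.} We use a branching argument in the spirit of \cite{ms,m00}. Let $\Theta=16^{1/(\beta-1)}$, and let $\psi\in C_0((0,1))$ satisfy $\one_{[1/4,3/4]}\le\psi\le1$. Let $t_*$ be the time at which the solution of $U'=U^\beta$, $U(0)=1$, reaches $\Theta+1$. Consider the Dirichlet problem on $(0,1)$
\begin{equation}\label{eq:U}
\partial_tU=\delta\,\partial_x^2U+U^\beta+\nu U^\gamma\dot w,\qquad U(0)=\psi .
\end{equation}
Truncate the coefficients at $\Theta+2$, and let $\nu\to0$ and then $\delta\to0$. By \eqref{eq:mom1}, strong continuity of the semigroup and Gronwall's inequality, $U$ converges in probability, uniformly on $[0,t_*]\times[0,1]$, to the solution of $\partial_tU=U^\beta$ started from $\psi$. So we can fix $\delta$ and $\nu_0$ with the following property. For $\nu\le\nu_0$, with probability at least $\frac34$, the solution of \eqref{eq:U} exists until $t_*$ and $U(t_*)\ge\Theta$ on $[\frac14,\frac34]$. Call this event a success.

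Let $H_i=\Theta^iH_0$, $s_i=(\kappa H_i^{\beta-1})^{-1}$ and $\ell_i=(s_i/\delta)^{1/2}$, so that $\ell_{i+1}=\ell_i/4$. Rescale height by $H_i$, time by $s_i$ and space by $\ell_i$. The Dirichlet problem for \eqref{eq:SPDE} on an interval of length $\ell_i$ becomes \eqref{eq:U} with
\[
\nu=(\delta/\kappa)^{1/4}H_i^{(4\gamma-3-\beta)/4}.
\]
Taking $H_0$ large, and $\kappa$ large if $\beta=4\gamma-3$, we obtain $\ell_0\le1$ and $\nu\le\nu_0$ for all $i$.

Let $T_i=t_*\sum_{j<i}s_j$, and start with one interval of length $\ell_0$ on which $u_0\ge H_0$. On each interval of generation $i$, run the rescaled problem \eqref{eq:U} during $[T_i,T_{i+1}]$. If it succeeds, the two middle quarters of the interval belong to generation $i+1$. These trials use the noise on disjoint rectangles, so they are independent. The mean number of offspring is at least $\frac32$, so all generations are nonempty with positive probability. By induction and Lemma \ref{lem:comparison}, $u(T_i)\ge H_i$ on each interval of generation $i$ if $T_i<\tau$. On the event of survival, therefore, $\tau\le\lim T_i<\infty$.

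\emph{The case $(\beta,\gamma)=(3,\frac32)$.} We argue as in \cite{sz26}. For $u\ge0$ put $I=\int u\sin(\pi x)dx$ and $P=\int u^3\sin(\pi x)dx\ge I^3$. The drift of $1/I$ is at most $\pi^2/I-PI^{-2}(\kappa-1/I)$. This is at most $-1$ when $I$ exceeds a constant $I_*$. Optional stopping at $1\wedge\tau_j\wedge\inf\{t:I_t\le I_*\}$ gives $\Pro(\tau_j>1)\le(I_*+1)/I_0$ for all $j$. The right side is less than one for large initial data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We construct bounded nondecreasing functions $f_0\le f_1\le\cdots$ and levels $R_j$, with $f_j$ constant on $[R_j-1,\infty)$. Write $u^{(j)}$ for the solution with reaction term $f_j$. It is nonnegative, and it is global by Theorem \ref{thm:main}(b). Start with $f_0=1$ and $0<R_0<\max u_0$.

Given $f_j$ and $R_j$, and for $H\ge\sup f_j$, let $f^H$ equal $f_j$ on $(-\infty,R_j-1]$, equal $H$ on $[R_j,\infty)$, and be linear in between. Its solution satisfies $u^H\ge u^{(j)}$. Fix a compact rectangle $[s,t]\times I\subset(0,T)\times D$ with $\ell:=t-s\le1$. We claim that
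\begin{equation}\label{eq:claim}
\lim_{H\to\infty}\Pro\Big(u^{(j)}>R_j\text{ on }[s,t]\times I,\ \ \sup_{[0,T]\times D}u^H\le H\Big)=0 .
\end{equation}

Put $U=u^H/H$ and $\rho=t\wedge\inf\{r\ge s:|U(r)|_{L^\infty}>1\}$. For $\psi\in C_c^\infty(D)$ and $s\le r\le\rho$, the martingale $N^\psi(r)=H^{-1}\int_s^r\langle\psi\sigma(u^H),dw\rangle$ satisfies
\begin{equation}\label{eq:Npsi}
N^\psi(r)=\langle U(r)-U(s),\psi\rangle-\int_s^r\big(\langle U,\A\psi\rangle+\langle f^H(u^H)/H,\psi\rangle\big)dr'.
\end{equation}
It is bounded uniformly in $H$. Choosing $\psi=1$ on $I$ gives $\E\int_s^\rho\int_I\sigma(HU)^2/H^2\le C$. Since $|\sigma(u)|/u\to\infty$ and $U\le1$, it follows that $\E\int_s^\rho\int_IU\to0$.

Now fix $k$ nonnegative smooth functions $\psi_1,\dots,\psi_k$ with disjoint supports in $I$, each of integral one. Let $\rho'$ be the minimum of $\rho$ and the first time that $\sum_i\int_s^r\langle U,\psi_i+|\A\psi_i|\rangle dr'$ reaches $\ell^2/16$. Then $\Pro(\rho'<\rho)\to0$ as $H\to\infty$. By \eqref{eq:Npsi}, each $N^{\psi_i}$ is at most $2$ on $[s,\rho']$. These martingales are orthogonal, so $\prod_i(1-N^{\psi_i}/2)$, stopped at $\rho'$, is a nonnegative martingale starting at one.

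Suppose that the event in \eqref{eq:claim} occurs and that $\rho'=\rho$. Then $\rho'=t$, and $f^H(u^H)=H$ on the rectangle. There is $r\in[s+\ell/2,t]$ with $\sum_i\langle U(r),\psi_i\rangle\le\ell/8$. By \eqref{eq:Npsi}, $N^{\psi_i}(r)\le\ell/8+\ell/16-\ell/2\le-\ell/4$ for every $i$. The product therefore reaches $(1+\ell/8)^k$, which has probability at most $(1+\ell/8)^{-k}$. Letting $H\to\infty$ and then $k\to\infty$ proves \eqref{eq:claim}.

Let $\Omega_j=\{\sup_{[0,T]\times D}u^{(j)}>R_j\}$. By continuity, $\Omega_j$ is the union, over rational rectangles as above, of the events that $u^{(j)}>R_j$ on the rectangle. Finitely many of them cover $\Omega_j$ up to probability $\e2^{-j-2}$. By \eqref{eq:claim}, we can choose $H=H_j$ so large that, with
\[
f_{j+1}=f^{H_j},\qquad R_{j+1}=\frac{H_j}{j+1},
\]
we have $R_{j+1}\ge2R_j+2$ and $\Pro(\Omega_j\setminus\Omega_{j+1})\le\e2^{-j-1}$.

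The limit $f=\lim f_j$ is positive, nondecreasing and locally Lipschitz. It equals $H_j$ on $[R_j,R_{j+1}-1]$, so this interval contributes at least $\frac1{2(j+1)}$ to $\int du/f$. Also $f(u)/u\ge j+1$ on $[R_j,R_{j+1}]$. Finally, $u\ge u^{(j)}$ before $\tau$ for every $j$, so $\tau\le T$ on $\bigcap_j\Omega_j$. Since $\Pro(\Omega_0)=1$, this event has probability at least $1-\e$.
\end{proof}

\appendix
\section{Moments of the stochastic integral and comparison}
\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $a=\frac{1-\eta}4$ and $Z_a(t)=\int_0^t(t-s)^{-a}S(t-s)\Phi(s)dw(s)$. The factorization formula \cite[Theorem 5.10]{dpz} states that
\[
Z(t)=\frac{\sin\pi a}\pi\int_0^t(t-s)^{a-1}S(t-s)Z_a(s)\,ds .
\]
By \eqref{eq:kernel}, $|S(t)\psi|_{L^\infty}\le Ct^{-d/(2p)}|\psi|_{L^p}$. Put $k(t,s,x)=\|G(t-s,x,\cdot)\Phi(s)\|_Q^2$. For $ap>1+\frac d2$, the H\"older and BDG inequalities give
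\begin{equation}\label{eq:fact}
\E\sup_{t\le T}|Z(t)|_{L^\infty}^p\le CT^{ap-1-\frac d2}\int_0^T\!\!\int_D\E\Big(\int_0^t(t-s)^{-2a}k(t,s,x)\,ds\Big)^{p/2}dx\,dt .
\end{equation}
Inserting $k\le CL^2(t-s)^{-\eta}$ proves \eqref{eq:mom1}.

For \eqref{eq:mom2}, apply the same bound only to the factor $k^{1-2/p}$. Put $\upsilon=\eta+\frac{2ap+d}{p-2}$, which is less than one for large $p$. By H\"older's inequality,
\[
\Big(\int_0^t(t-s)^{-2a}k\,ds\Big)^{p/2}\le CL^{p-2}\Big(\int_0^Tr^{-\upsilon}dr\Big)^{\frac p2-1}\int_0^t(t-s)^{d/2}k\,ds .
\]
We have $\int_DG(t,x,y)G(t,x,y')dx=G(2t,y,y')\le Ct^{-d/2}$. Under the additional hypothesis of the lemma, this implies $(t-s)^{d/2}\int_Dk\,dx\le C\|\Phi(s)\|_Q^2$. Substituting into \eqref{eq:fact}, the total power of $T$ is
\[
ap-\tfrac d2+(1-\upsilon)\big(\tfrac p2-1\big)=\tfrac{(1-\eta)(p-2)}2-d .\qedhere
\]
\end{proof}

The following comparison principle is standard; see \cite{k92,dmp}. We recall the argument because our coefficients are random.

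\begin{lemma}\label{lem:comparison}
Let $F_1\le F_2$ and $\Sigma$ be predictable functions of $(t,x,\omega)$ and $r\in\R$. Suppose that they are bounded and Lipschitz in $r$ on bounded sets of $r$, uniformly in $(t,x,\omega)$. Let $v_1,v_2$ solve $dv_i=(\A v_i+F_i(v_i))dt+\Sigma(v_i)dw$ with Dirichlet conditions and bounded initial values $v_1(0)\le v_2(0)$. Then $v_1\le v_2$ until one of them explodes.

For white noise, the same holds on $D'$ if $v_1$ solves the Dirichlet problem on a subinterval $D'$ of the interval or circle on which $v_2$ is defined, provided that $F_2(0)\ge0$, $\Sigma(0)=0$ and $v_2(0)\ge0$.
\end{lemma}
\begin{proof}
By truncation, we may assume that the coefficients are bounded and globally Lipschitz. First replace $w$ by $w^n=\sum_{j\le n}\zeta_jB_j$. The corresponding solutions $v_i^n$ have paths in $L^2(0,T;H^1)$, and $\xi=(v_1^n-v_2^n)_+$ vanishes on the boundary. In the case of a subinterval, this is because $v_2^n\ge0$, by comparison with the zero solution. It\^o's formula and ellipticity give
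\[
\E|\xi(t)|_{L^2}^2\le C_n\int_0^t\E|\xi(s)|_{L^2}^2ds,
\]
so $\xi=0$.

By \eqref{eq:fact} and Young's inequality, $\E\sup_{t\le T}|Z(t)|_{L^\infty}^p\le C\int_0^T\E|\Phi(s)|_{L^\infty}^pds$ for $T\le1$, uniformly over the noises $w^n$. For $\Phi=\Sigma(v_i)$ and the noise $w-w^n$, the right side of \eqref{eq:fact} tends to zero by dominated convergence. Gronwall's inequality then gives $\E\sup_{t\le T}|v_i^n(t)-v_i(t)|_{L^\infty}^p\to0$. Hence $v_1\le v_2$ on $[0,1]$, and we iterate in time.
\end{proof}

\end{document}
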